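\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mD}{\mathcal D}
\newcommand{\mG}{\mathcal G}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mU}{\mathcal U}
\newcommand{\eps}{\epsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Rep}{\operatorname{Re}}
\newcommand{\Imp}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\numberwithin{equation}{section}

\begin{document}

\title[The zero relaxation limit without entropy]{The zero relaxation limit for large solutions of quasilinear hyperbolic balance laws without entropy}
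\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero relaxation limit is proved for quasilinear hyperbolic relaxation systems in any number of space dimensions, without an entropy and without Yong's structural stability condition. These are replaced by a Lyapunov matrix that may depend on the wave vector. For large data in $H^s$, $s>d/2+1$, which may be far from equilibrium, the solutions exist on any compact time interval on which the equilibrium solution does, once the relaxation time is small. After subtraction of the initial layer they converge in $H^s$ itself. Stiff well-posedness of the frozen-coefficient problems is shown to be necessary for this, sufficient when the relevant eigenvalues are simple, and insufficient in general. Applications are the compressible Euler limit of the standard lattice BGK equations and the limit of the multi-dimensional Jin--Xin system under the strict subcharacteristic condition.
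\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many kinetic, thermodynamic and numerical models approximate a hyperbolic system by a larger one with a stiff source. In suitable variables they read
\begin{equation}\label{sys}
U_t+\sum_{j=1}^dA^j(U)U_{x_j}=\frac1\eps Q(U),\qquad
Q(U)=\begin{pmatrix}0\\ q(u,v)\end{pmatrix},\qquad q(u,0)=0 .
\end{equation}
Here $x\in\R^d$, the unknown $U=(u,v)$ takes values in an open set $\mU\subset\R^m\times\R^r=\R^n$, and $A^j$, $q$ are real and smooth. A balance law with equilibria $v=v_*(u)$ takes this form after subtracting $v_*(u)$ from $v$. Formally, $v$ relaxes to $0$ in a time of order $\eps$, and $u$ tends to a solution of the equilibrium system
\begin{equation}\label{eq}
\bar u_t+\sum_{j=1}^dA^j_{11}(\bar u,0)\bar u_{x_j}=0,
\end{equation}
where $A^j_{11}$ is the upper left $m\times m$ block of $A^j$. A basic problem of the subject is to decide for which systems this is correct as long as $\bar u$ stays smooth.

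For linear systems with constant coefficients the answer is given by \emph{stiff well-posedness}, that is, an $L^2$ bound for the solution operator which is uniform in $\eps$. See Lorenz and Schroll \cite{LS97,LS99}, and Jin and Li \cite{JL}, who prove an analogue of the Lax equivalence theorem. Imposed at each equilibrium of \eqref{sys}, this bound is Yong's stability criterion \cite{Y99,Y02}.

The general non-linear convergence theorems assume much more. They use a dissipative convex entropy \cite{CLL,Tz} or, more generally, Yong's structural stability condition \cite{Y99}. The latter requires a positive definite matrix $A^0(U)$ which satisfies at least
\begin{equation}\label{yong}
A^0A^j\ \text{ is symmetric on }\mU\text{ for all }j,\qquad
A^0Q_U+Q_U^tA^0\le0\ \text{ for }v=0 .
\end{equation}
Under his condition Yong proved convergence for smooth data by matched asymptotic expansions. His theorem is the closest predecessor of ours. However, basic models such as the standard lattice BGK equations violate \eqref{yong}. To our knowledge there has been no general convergence theorem in Sobolev spaces for quasilinear systems beyond \eqref{yong}, and it has been open how far stiff well-posedness can replace it.

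Our starting point is an idea of Sroczinski \cite{S25}, which builds on \cite{FS,S24}. For fixed $\eps$ he proves global existence and decay near one constant state. In place of an entropy he uses a Lyapunov matrix $\mD(U,\xi)$ for the full Fourier symbol, constructed separately for small, intermediate and large wave numbers. The limit $\eps\to0$ is not considered there.

We show that the operator with symbol $\mD(U(t,x),\eps\xi)$ controls large solutions of \eqref{sys} uniformly in $\eps$. Strict dissipativity is not needed, so the theorem covers both the systems satisfying \eqref{yong} and those satisfying the conditions of \cite{S25} along the equilibrium manifold. The data need only the regularity of the classical local theory, and no derivative is lost in the convergence. For systems with simple eigenvalues we obtain a non-linear equivalence theorem. In general, a counterexample shows that stiff well-posedness does not imply convergence, even if all frozen problems decay at the optimal rate. We do not obtain a necessary and sufficient condition for systems with arbitrary multiple eigenvalues.

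Section 2 contains the hypotheses and all results. Lyapunov matrices are constructed in Section 3, and convergence is proved in Section 4. Section 5 treats the necessity and the insufficiency of stiff well-posedness, and Section 6 the applications. Appendix A proves a G\r{a}rding inequality. Appendix B explains where the argument departs from the small-data theory.

\section{Setting and main results}

\textbf{Notation.} Throughout, $d\ge1$ and $s>d/2+1$. The norms of $H^\sigma(\R^d)$, $L^2$ and $L^\infty$ are $\|\cdot\|_\sigma$, $\|\cdot\|$ and $\|\cdot\|_\infty$. For a square matrix $K$ we put $\Rep K=\frac12(K+K^*)$, and we call $K$ \emph{stable} if its eigenvalues have negative real part. We write $A(U,\xi)=\sum_jA^j(U)\xi_j$ and $\mG=\{u:(u,0)\in\mU\}$. Blocks refer to $\R^m\times\R^r$.

\medskip
\textbf{Assumptions on the equations.} By Taylor's formula and a partition of unity, $q(U)=L(U)v$ for a smooth matrix $L$ with $L(u,0)=q_v(u,0)$. Set
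\[
\mL(U)=\diag(0,L(U)),\qquad \mM(U,\xi)=-iA(U,\xi)+\mL(U).
\]
Then \eqref{sys} reads $U_t=\eps^{-1}\mM(U,\eps D)U$ with $D=-i\nabla$. The following two conditions are always assumed.
\begin{enumerate}
\item[(H)] $A$ has a symbolic symmetrizer: a smooth positive definite Hermitian $S(U,\omega)$ on $\mU\times S^{d-1}$ such that $S(U,\omega)A(U,\omega)$ is Hermitian.
\item[(RH)] $L(u,0)$ is stable for all $u\in\mG$.
\end{enumerate}

Let $\mB$ be the set of $(u,v)\in\mU$ with $u\in\mG$ whose forward orbit under $U'=Q(U)$ stays in $\mU$ and tends to $(u,0)$. By (RH), $\mB$ is open and the convergence is locally uniform. We call $U_0=(u_0,v_0):\R^d\to\mB$ \emph{admissible} if $U_0-(u_\infty,0)\in H^s$ for some $u_\infty\in\mG$. Its initial layer $v^I(\tau,x)$ is the solution of
\[
\partial_\tau v^I=q(u_0,v^I),\qquad v^I(0)=v_0 .
\]

\begin{defi}\label{def}
We say that \emph{the relaxation limit holds in $H^s$} if the following is true. Let $U_0$ be admissible, and let $\bar u\in u_\infty+C([0,T],H^s)$ be a $\mG$-valued solution of \eqref{eq} with $\bar u(0)=u_0$. Let $\eps_k\to0$ and $\|U_0^k-U_0\|_s\to0$. Then for large $k$ the solution $U^k$ of \eqref{sys} with $\eps=\eps_k$ and data $U_0^k$ exists on $[0,T]$, and
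\[
\sup_{0\le t\le T}\big\|U^k(t)-\big(\bar u(t),v^I(t/\eps_k)\big)\big\|_s\to0 .
\]
\end{defi}

\textbf{Frozen coefficients.} Stiff well-posedness at all equilibria is the condition
\begin{enumerate}
\item[(Y)] $\displaystyle\sup_{\tau\ge0,\ \xi\in\R^d}|\exp(\tau\mM(u,0,\xi))|<\infty$ for each $u\in\mG$.
\end{enumerate}
By the Kreiss matrix theorem, (Y) means that for each $u$ there are uniformly bounded and uniformly positive Hermitian matrices $\mD(\xi)$ with $\Rep(\mD\mM)\le0$; cf.\ \cite{LS97}. Our hypothesis is that they can be chosen smoothly, and so that they also symmetrize $A$ to leading order off equilibrium.
\begin{enumerate}
\item[(S)] There is a smooth Hermitian $\mD$ on $\mU\times(\R^d\setminus\{0\})$ with
\[
\Rep(\mD\mM)(u,0,\xi)\le0\quad\text{for all }u\in\mG,\ \xi\ne0,
\]
and such that, for $U$ in any compact subset of $\mU$ and all $\alpha,\beta$,
\[
\mD\ge cI,\qquad
|\partial_U^\beta\partial_\xi^\alpha\mD|+|\partial_U^\beta\partial_\xi^\alpha\Rep(\mD\mM)|\le C_{\alpha\beta}|\xi|^{-|\alpha|}
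\]
with constants $c,C_{\alpha\beta}>0$.
\end{enumerate}

\begin{prop}\label{crit}
Condition {\rm(S)} holds in each of the following cases.
\begin{enumerate}
\item[(i)] There is a smooth symmetric positive definite $A^0$ satisfying \eqref{yong}.
\item[(ii)] The conditions {\rm(D1), (D2), (D3)} of Section 3 hold at every $u\in\mG$.
\item[(iii)] The eigenvalues of $A(U,\omega)$ and of $A_{11}(u,0,\omega)$ are real, semi-simple and of constant multiplicity, and for each $u\in\mG$ there are $C,c>0$ with
\begin{equation}\label{dec}
|\exp(\tau\mM(u,0,\xi))|\le C\exp\Big(-\frac{c\tau|\xi|^2}{1+|\xi|^2}\Big),\qquad\tau\ge0,\ \xi\in\R^d.
\end{equation}
\item[(iv)] The system is \emph{simple}, and no $\mM(u,0,\xi)$ has an eigenvalue with positive real part. Here simple means that $A(u,0,\omega)$ and $A_{11}(u,0,\omega)$ have only simple real eigenvalues and that, for $\xi\neq0$, any eigenvalue of $\mM(u,0,\xi)$ on the imaginary axis is simple.
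\end{enumerate}
\end{prop}

\textbf{Non-linear convergence.} Our main result is proved in Section 4.

\begin{theo}\label{main}
Assume {\rm(H), (RH), (S)}. Then the equilibrium system has a symbolic symmetrizer, and the relaxation limit holds in $H^s$ for every $s>d/2+1$.

Moreover, let $U_0$, $\bar u$ be as in Definition \ref{def}, and let $(u^\eps,v^\eps)$ be the solution with data $U_0$. For small $\eps$ and $0\le t\le T$,
\begin{equation}\label{rate}
\|v^\eps(t)-v^I(t/\eps)\|_{s-1}\le C\eps,\qquad
\|u^\eps(t)-\bar u(t)\|_{s-2}\le C\eps,
\end{equation}
the second estimate provided $s\ge2$. For each $t_0>0$,
\begin{equation}\label{ce}
\frac{v^\eps}\eps\to L(\bar u,0)^{-1}\sum_{j=1}^dA^j_{21}(\bar u,0)\bar u_{x_j}\quad\text{in }C([t_0,T],H^{s-1}).
\end{equation}
\end{theo}

The limit \eqref{ce} is the first Chapman--Enskog correction.

\medskip
\textbf{Comparison with stiff well-posedness.} The next two propositions are proved in Section 5.

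\begin{prop}\label{nec}
If the relaxation limit holds in $H^s$ for one $s>d/2+1$, then {\rm(Y)} holds.
\end{prop}

\begin{prop}\label{counter}
There is a system of six balance laws in one space dimension, with quadratic flux and linear source, with the following properties. It satisfies {\rm(H), (RH)} and \eqref{dec}, hence {\rm(Y)}, with constants independent of $u$. It has $\eps$-independent data in $C_c^\infty$, arbitrarily small in any given $H^s$, whose solutions are smooth on $[0,1]$ and such that $u^\eps(t)$ is unbounded in the space of distributions as $\eps\to0$, for every $t\in(0,1]$.
\end{prop}

Theorem \ref{main} and Propositions \ref{crit} (iv) and \ref{nec} give the equivalence theorem.

\begin{cor}
For a simple system the following are equivalent: the relaxation limit holds in $H^s$; {\rm(Y)} holds; no $\mM(u,0,\xi)$ has an eigenvalue with positive real part; {\rm(S)} holds.
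\end{cor}

\textbf{Application to lattice BGK equations.} Let $c_1,\dots,c_n\in\R^d$ be distinct velocities with weights $w_i>0$. Assume that $\sum_iw_i\delta_{c_i}$ has the same moments up to order four as the standard Gaussian. With the sound speed normalized to $1$, this holds for the lattices D2Q9, D3Q15, D3Q19 and D3Q27; see e.g.\ \cite{QHL}. The lattice Boltzmann method is a discretization of
\begin{equation}\label{bgk}
\partial_tf_i+c_i\cdot\nabla f_i=\frac{f_i^{eq}-f_i}\eps,\qquad
f_i^{eq}=w_i\rho\Big(1+c_i\cdot V+\frac{(c_i\cdot V)^2-|V|^2}2\Big),
\end{equation}
where $\rho=\sum f_i$ and $\rho V=\sum c_if_i$. We put $u=(\rho,\rho V)$ and $v=f-f^{eq}$. The equilibrium system consists of the isothermal Euler equations
\[
\rho_t+\operatorname{div}(\rho V)=0,\qquad(\rho V)_t+\operatorname{div}(\rho V\otimes V)+\nabla\rho=0 .
\]
For the lack of an $H$-theorem with such equilibria see \cite{YL}. Their symmetric structure at $V=0$ was used in \cite{JY} for the incompressible limit, where the Mach number tends to zero. Here it stays fixed.

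\begin{prop}\label{lattice}
There is $V_*>0$, depending only on the velocities and weights, such that Theorem \ref{main} applies to \eqref{bgk} on $\mU=\mB=\{\rho>0,\ |V|<V_*\}$. For {\rm D2Q9, D3Q19} and {\rm D3Q27}, condition \eqref{yong} fails at every equilibrium with $V=(\beta,0,\dots,0)$, $0<|\beta|<1/\sqrt3$.
\end{prop}

The proof gives no numerical value for $V_*$.

\medskip
\textbf{Application to Jin--Xin systems.} For numbers $b_j>0$, Jin and Xin \cite{JX} approximate $u_t+\sum_jF^j(u)_{x_j}=0$ by
\begin{equation}\label{jx}
u_t+\sum_{j=1}^dp^j_{x_j}=0,\qquad p^j_t+b_ju_{x_j}=\frac{F^j(u)-p^j}\eps,\quad j=1,\dots,d.
\end{equation}
For $d\ge2$ this system is in general not entropy dissipative \cite[Proposition 2.10]{S25}. Put $v^j=p^j-F^j(u)$, $K(u,\omega)=\sum_jF_u^j(u)\omega_j$ and $b(\omega)=\sum_jb_j\omega_j^2$.

\begin{prop}\label{jinxin}
Let $K$ have a symbolic symmetrizer on $\mG$. If $k^2<b(\omega)$ for all $u$, $\omega$ and all eigenvalues $k$ of $K(u,\omega)$, then Theorem \ref{main} applies to \eqref{jx} on $\mU=\mB=\mG\times\R^{md}$. If $k^2>b(\omega)$ somewhere, the relaxation limit does not hold.
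\end{prop}

\section{The frozen-coefficient system}

We write $\xi=\kappa\omega$ with $\kappa=|\xi|$, and begin with the first assertion of Theorem \ref{main}. The corresponding pointwise statement is in \cite{Y02}.

\begin{lemma}\label{eqsym}
If {\rm(S)} holds, then $A_{11}(u,0,\omega)$ has a symbolic symmetrizer on $\mG$.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, $\mD(u,0,\kappa\omega)$ converges in $C^\infty(\mG\times S^{d-1})$ along a sequence $\kappa\to0$. The limit $\mD^0$ is positive definite and $\Rep(\mD^0\mL)\le0$. The upper left block of this semi-definite matrix vanishes, hence so does the off-diagonal block $\frac12\mD^0_{12}L$. Thus $\mD^0_{12}=0$.

Divide the upper left block of $\Rep(\mD\mM)\le0$ by $\kappa$ and pass to the limit. This gives $N:=\Rep(-i\mD^0_{11}A_{11})\le0$. Since $A_{11}$ is real, $\operatorname{tr}((\mD^0_{11})^{-1}N)=0$, and so $N=0$.
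\end{proof}

The next definition and lemma are equivalent local forms of \cite[Definition 3.1, Lemma 3.4]{S25}.

\begin{defi}
Let $H_0,H_1$ be smooth matrix families on a manifold. We call $H_1$ \emph{stably compatible} with $H_0$ at a point $\bar y$ if there is a smooth positive definite Hermitian $S$ near $\bar y$ such that $\Rep(SH_0)=0$ near $\bar y$ and the form $\Rep(SH_1)(\bar y)$ is negative definite on each eigenspace of $H_0(\bar y)$.
\end{defi}

\begin{lemma}\label{sc}
In this situation let $H(\kappa,y)=H_0(y)+\kappa H_1(y)+O(\kappa^2)$ be smooth. Then there are a constant Hermitian $S_1$ and $c>0$ with $\Rep((S+\kappa S_1)H)\le-c\kappa I$ for small $\kappa\ge0$ and $y$ near $\bar y$. Moreover, stable compatibility holds at all $y$ near $\bar y$.
\end{lemma}

\begin{proof}
The matrix $H_0(\bar y)$ is diagonalizable, with distinct imaginary eigenvalues $\lambda_k$ and eigenprojections $\pi_k$. At $\bar y$ we have $\pi_k^*\Rep(S_1H_0)\pi_l=\frac12(\lambda_l-\lambda_k)\pi_k^*S_1\pi_l$. Hence $S_1$ can be chosen so that the blocks of $N=\Rep(SH_1+S_1H_0)$ with $k\ne l$ vanish. Then $N$ is negative definite at $\bar y$, and therefore nearby. The first claim follows from $\Rep((S+\kappa S_1)H)=\kappa N+O(\kappa^2)$. The second follows because the form $\Rep(S_1H_0(y))$ vanishes on each eigenspace of $H_0(y)$.
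\end{proof}

Suppose that the eigenvalues of $H_0$ are imaginary, semi-simple and of constant multiplicity. Then stable compatibility holds as soon as each compression $\pi_kH_1\pi_k$ is stable on the range of $\pi_k$. Indeed, one can take $S=\sum_k\pi_k^*S_k\pi_k$, where the $S_k$ are constant Lyapunov matrices for the compressions at $\bar y$; cf.\ \cite[Lemma 3.2]{S25}.

The three conditions at a point $u\in\mG$ are those of \cite{S25}, with the state included among the parameters.
\begin{enumerate}
\item[(D1)] $\mM(u,0,\xi)$ is stable for all $\xi\ne0$.
\item[(D2)] As families on $\mG\times S^{d-1}$, evaluated at $v=0$, the matrix $A_{12}L^{-1}A_{21}$ is stably compatible with $-iA_{11}$ at $(u,\omega)$ for all $\omega$.
\item[(D3)] As families on $\mU\times S^{d-1}$, the matrix $\mL$ is stably compatible with $-iA$ at $(u,0,\omega)$ for all $\omega$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{crit}]
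In case (i) take $\mD=A^0$.

For the other cases consider $X=\mU\times[0,\infty]\times S^{d-1}$, with $\nu=1/\kappa$ as coordinate near $\kappa=\infty$. Since $\kappa\partial_\kappa$ is a smooth vector field on $[0,\infty]$, smooth functions on $X$ obey the derivative bounds in (S). By a partition of unity it suffices to find, near each point of $X$, a smooth positive definite $\mD$ such that $\Rep(\mD\mM)$ is smooth, and non-positive where $v=0$. Near points with $v\ne0$ the symmetrizer from (H) will do. Consider therefore a point with $v=0$. If $\kappa<\infty$ there, we choose $\mD$ independent of $v$.

For small $\kappa$, (RH) separates $m$ eigenvalues of $\mM(u,0,\kappa\omega)$ near $0$ from the others. The two spectral subspaces are smooth graphs over $\C^m$ and $\C^r$. By its invariance, the first is the graph of $i\kappa L^{-1}A_{21}+O(\kappa^2)$. So there is a smooth change of basis which transforms $\mM$ into
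\begin{equation}\label{block}
\diag(\kappa M_1,M_2),\qquad M_1=-iA_{11}+\kappa A_{12}L^{-1}A_{21}+O(\kappa^2),\quad M_2=L+O(\kappa).
\end{equation}

(ii) Near $\kappa=0$ apply Lemma \ref{sc} to $M_1$, and use a constant Lyapunov matrix for $M_2$. Near a point with $0<\kappa<\infty$ use a constant Lyapunov matrix for $\mM$. Near $\kappa=\infty$ apply Lemma \ref{sc} to $\nu\mM=-iA(U,\omega)+\nu\mL(U)$. With $\mD=S+\nu S_1$, the matrix $\Rep(\mD\mM)=\Rep(\mD\mL-iS_1A(U,\omega))$ is smooth up to $\nu=0$.

(iii) Condition (D1) follows directly from \eqref{dec}. The eigenvalues of $H_0+\kappa H_1+O(\kappa^2)$ near a semi-simple eigenvalue $\lambda_k$ of $H_0$ are $\lambda_k+\kappa\zeta+o(\kappa)$, where $\zeta$ runs through the eigenvalues of the compression of $H_1$. Apply this to $M_1$ and to $\nu\mM$. By \eqref{dec} all compressions are stable, so (D2) and (D3) hold, as in \cite[Proposition 2.4]{S25}.

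(iv) Near $\kappa=\infty$ the matrix $\nu\mM$ has smooth simple eigenvalues $\lambda_k$, imaginary for $\nu=0$, and smooth eigenprojections $\pi_k$. For $\mD=\sum\pi_k^*\pi_k$ we get $\Rep(\mD\mM)=\sum\nu^{-1}(\Rep\lambda_k)\pi_k^*\pi_k$. This is smooth, and non-positive for $v=0$. The same choice works for $M_1$ near $\kappa=0$, and for the simple imaginary eigenvalues at a point with $0<\kappa<\infty$. In both cases the remaining block is stable and has a constant Lyapunov matrix.
\end{proof}

In case (ii) the local constructions give $\Rep(\mD\mM)<0$ for $v=0$ and $0<\kappa<\infty$. Lemma \ref{sc} and the compactness of $[0,\infty]\times S^{d-1}$ therefore yield:

\begin{lemma}\label{open}
The set of $u\in\mG$ at which {\rm(D1), (D2), (D3)} all hold is open.
\end{lemma}

\section{Uniform existence and convergence for the quasilinear system}

We use two standard facts about systems with a symbolic symmetrizer; see \cite[Chapter 7]{M08} and \cite[Chapter 5]{T91}.
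\begin{enumerate}
\item[(a)] For fixed $\eps$ and data in $H^s$, \eqref{sys} has a unique local solution in $C^0_tH^s\cap C^1_tH^{s-1}$. It can be continued as long as it stays bounded in $H^s$ with values in a compact subset of $\mU$.
\item[(b)] If $W_t+\sum_jA^j_{11}(\bar u,0)W_{x_j}=g$ and $0\le\sigma\le s-1$, then on $[0,T]$
\[
\|W(t)\|_\sigma\le C\|W(0)\|_\sigma+C\int_0^t\|g\|_\sigma\,dt'.
\]
\end{enumerate}
Fact (b) applies by Lemma \ref{eqsym}.

Fix $U_0$, $\bar u$, $T$ as in Definition \ref{def}. After a translation, $u_\infty=0$. Put
\[
U_a^\eps(t)=(\bar u(t),v^I(t/\eps)).
\]
For $t\le\sqrt\eps$ this is uniformly close to $(u_0,v^I(t/\eps))$, and for $t\ge\sqrt\eps$ to $(\bar u(t),0)$. Hence there are $\delta_0>0$ and a compact $\mK\subset\mU$ such that, for small $\eps$, every function within $H^s$-distance $\delta_0$ of $U_a^\eps(t)$ takes values in $\mK$. In composition estimates, functions of $U$ are cut off outside a neighbourhood of $\mK$.

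Let $\Delta_l$, $l\ge0$, be the Littlewood--Paley blocks, with spectrum in $2^{l-1}\le|\xi|\le2^{l+1}$ for $l\ge1$. A \emph{weight} is a sequence with $\mu_0=1$ and $\mu_l\le\mu_{l+1}\le2\mu_l$. Set
\[
\|f\|_{\sigma,\mu}^2=\sum_l4^{l\sigma}\mu_l^2\|\Delta_lf\|^2 .
\]
The high-frequency tails of a compact subset of $H^s$ are uniformly small. Such a set is therefore bounded in $\|\cdot\|_{s,\mu}$ for some weight with $\mu_l\to\infty$. This device is taken from \cite{KT}.

For smooth $G$ with $G(0)=0$, Meyer's telescoping argument \cite{Me} gives, for every $N$,
\[
\|\Delta_lG(f)\|\le C_N(\|f\|_\infty)\sum_k\min(1,2^{N(k-l)})\|\Delta_kf\| .
\]
Hence, for $\sigma>0$ and uniformly in the weight,
\begin{equation}\label{moser}
\|G(f)\|_{\sigma,\mu}\le C(\|f\|_\infty)\|f\|_{\sigma,\mu},\qquad
\|fg\|_{\sigma,\mu}\le C(\|f\|_\infty\|g\|_{\sigma,\mu}+\|g\|_\infty\|f\|_{\sigma,\mu}).
\end{equation}
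Let $\mA$ be the Banach algebra of matrices with entries in $\C+H^s$. Since $\mu_l\le2^l$ and $s-1>d/2$, multiplication by elements of $\mA$ is bounded for $\|\cdot\|_{s-1,\mu}$, uniformly in $\mu$.

Below, $U$ is a solution of \eqref{sys} on $[0,T']$, $T'\le T$, with
\begin{equation}\label{boot}
\sup_{0\le t\le T'}\|U(t)-U_a^\eps(t)\|_s\le\delta\le\delta_0,
\end{equation}
and $\eta=\|U(0)-U_0\|_s$. Constants may depend on $U_0,\bar u,T$, but not on $\eps$, $T'$, $U$ or the weight. The theorem rests on two a-priori estimates.

\begin{prop}\label{low}
There are $\delta,\eps_0,c,C>0$ such that \eqref{boot} and $\eps\le\eps_0$ imply, for $t\le T'$ and $\sigma=\max(s-2,0)$,
\begin{align}
\|v(t)\|_{s-1,\mu}&\le Ce^{-ct/\eps}\|U(0)\|_{s,\mu}+C\int_0^te^{-c(t-t')/\eps}\|U(t')\|_{s,\mu}\,dt',\label{v1}\\
\|v(t)-v^I(t/\eps)\|_{s-1}&\le C(\eta+\eps),\label{v2}\\
\|u(t)-\bar u(t)\|_\sigma&\le C(\eta+\eps^{\min(1,s-1)}).\label{u1}
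\end{align}
\end{prop}

\begin{prop}\label{high}
In the same situation, $\|U(t)\|_{s,\mu}\le C\|U(0)\|_{s,\mu}$ for $t\le T'$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{low}]
Put $L_0(t)=L(\bar u(t),0)\in\mA$. The eigenvalues of the matrices $L_0(t,x)$ lie in one compact subset of the open left half-plane. On a contour around this set the resolvents are bounded in $\mA$, by the composition estimate. Thus $e^{\tau L_0(t)}$ decays exponentially in $\mA$, uniformly in $t$.

The layer $v^I$ is bounded and tends to $0$ uniformly in $x$. By \eqref{moser} and Gronwall's lemma it belongs to $C([0,\infty),H^s)$. The difference $q(u_0,v^I)-L_0(0)v^I$ is quadratic in $v^I$, so its $H^s$-norm is at most $C\|v^I\|_\infty\|v^I\|_s$. Duhamel's formula, started at a large time, now gives exponential decay of $v^I$. Altogether, for some $c>0$,
\begin{equation}\label{exp}
\|e^{\tau L_0(t)}\|_\mA+\|v^I(\tau)\|_s\le Ce^{-3c\tau}.
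\end{equation}
In particular \eqref{boot} implies $\|U(t)\|_s\le C$.

Let $z$ solve $z_t=\eps^{-1}L(U)z+g$. Freezing the coefficient at the final time gives
\begin{equation}\label{duh}
z(t)=e^{tL_0(t)/\eps}z(0)+\int_0^te^{(t-t')L_0(t)/\eps}\Big(\frac{L(U(t'))-L_0(t)}\eps z(t')+g(t')\Big)dt' .
\end{equation}
With $C$ independent of $\delta$,
\[
\|L(U(t'))-L_0(t)\|_\mA\le C\big(\delta+e^{-3ct'/\eps}+\|\bar u(t)-\bar u(t')\|_s\big).
\]
By uniform continuity, $e^{-c(t-t')/\eps}\|\bar u(t)-\bar u(t')\|_s\le\delta$ for $t'\le t$ and $\eps\le\eps_0(\delta)$. So $y(t)=e^{2ct/\eps}\|z(t)\|_{s-1,\mu}$ satisfies
\[
y(t)\le Cy(0)+C\int_0^t\Big(\frac{\delta+e^{-3ct'/\eps}}\eps\,y(t')+e^{2ct'/\eps}\|g(t')\|_{s-1,\mu}\Big)dt' .
\]
Fix $\delta$ with $C\delta\le c$. Gronwall's lemma yields
\begin{equation}\label{prop}
\|z(t)\|_{s-1,\mu}\le Ce^{-ct/\eps}\|z(0)\|_{s-1,\mu}+C\int_0^te^{-c(t-t')/\eps}\|g(t')\|_{s-1,\mu}\,dt' .
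\end{equation}

The function $v$ solves this equation with $g=f$, the lower block of $-\sum_jA^j(U)U_{x_j}$. Since $\|f\|_{s-1,\mu}\le C\|U\|_{s,\mu}$, we obtain \eqref{v1}. For the constant weight it gives
\begin{equation}\label{v3}
\|v(t)\|_{s-1}\le C(e^{-ct/\eps}+\eps).
\end{equation}

For $z=v-v^I(t/\eps)$ we have $g=f+\eps^{-1}(L(U)-L(u_0,v^I))v^I$. The equation for $u$ has no stiff term, so $\|u(t)-u_0\|_{s-1}\le\eta+Ct$. Thus
\[
\|g\|_{s-1}\le C+C\eps^{-1}e^{-3ct/\eps}(\eta+t+\|z\|_{s-1}),
\]
and \eqref{v2} follows from \eqref{prop} and Gronwall's lemma.

Finally, $W=u-\bar u$ solves the equation in (b) with
\[
g=-\sum_j\big(A^j_{11}(U)-A^j_{11}(\bar u,0)\big)u_{x_j}-\sum_jA^j_{12}(U)v_{x_j}.
\]
As $H^{s-1}$ multiplies $H^\sigma$, we have $\|g\|_\sigma\le C(\|W\|_\sigma+\|v\|_{\sigma+1})$. If $s\ge2$, then $\sigma+1=s-1$. If $s<2$, interpolation gives $\|v\|_1\le C\|v\|_{s-1}^{s-1}$. Now \eqref{u1} follows from (b), \eqref{v3} and Gronwall's lemma.
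\end{proof}

For Proposition \ref{high} we need some semiclassical calculus. For $0<h\le1$ let
\[
\Op_h(b)f(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}b(x,h\xi)\hat f(\xi)\,d\xi .
\]
This operator has the kernel $h^{-d}k(x,(x-y)/h)$, where $k(x,\cdot)$ is the inverse Fourier transform of $b(x,\cdot)$. If $b$ is supported in a fixed ball in $\xi$, Schur's test gives
\begin{equation}\label{schur}
\|\Op_h(b)\|_{L^2\to L^2}\le C\max_{|\alpha|\le d+1}\|\partial_\xi^\alpha b\|_\infty .
\end{equation}
Call a family of symbols $a(Z,\xi)$ on $\R^N\times\R^d$ \emph{bounded} if it is bounded in $C^\infty$ and supported in a fixed compact set. Given $Z$ in a bounded subset of $H^s(\R^d,\R^N)$, write $\Op[a]=\Op_h(a(Z(x),\xi))$. As $Z$ is Lipschitz, replacing $Z(x)$ by $Z(y)$ in the kernel changes the operator by $O(h)$ in norm. Hence, for smooth matrices $g$,
\begin{equation}\label{calc}
\Op[a]^*=\Op[a^*]+O(h),\qquad\Op[a]\,g(Z)=\Op[ag]+O(h).
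\end{equation}
The following lemma is proved in Appendix A.

\begin{lemma}\label{gard}
Let $P\ge0$ belong to a bounded family of Hermitian $n\times n$ symbols, and let $f=(f_1,f_2)\in L^2(\R^d,\C^m\times\C^r)$.
\begin{enumerate}
\item[(i)] $\Rep\langle\Op[P]f,f\rangle\ge-Ch\|f\|^2$.
\item[(ii)] If $\kappa>0$ and $\kappa^{-1}P_{11}$ also belongs to a bounded family, then, with $C$ independent of $\kappa$,
\[
\Rep\langle\Op[P]f,f\rangle\ge-Ch\big(\kappa\|f\|^2+\|f\|\,\|f_2\|\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{high}]
By monotone convergence it suffices to treat bounded weights, for which all norms below are finite. Put $\gamma(t)=1+\eps^{-1}\|v(t)\|_{s-1}$. By \eqref{sys} and \eqref{v3},
\begin{equation}\label{gamma}
\|U_t\|_\infty+\eps^{-1}\|v\|_\infty\le C\gamma,\qquad\int_0^{T'}\gamma\,dt\le C .
\end{equation}

\emph{Step 1: localization.} The block $W=\Delta_lU$ satisfies
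\[
W_t=\mathbf MW+F_l,\qquad\mathbf M=-\sum_jA^j(U)\partial_{x_j}+\eps^{-1}\mL(U),
\]
where $F_l=-\sum_j[\Delta_l,A^j(U)]U_{x_j}+\eps^{-1}(0,[\Delta_l,L(U)]v)$. For $a\in H^s$ we have
\[
\|[\Delta_l,a]g\|\le C2^{-l}\|a\|_{W^{1,\infty}}\sum_{|k-l|\le2}\|\Delta_kg\|+C\|g\|_\infty\sum_{k\ge l-3}\|\Delta_ka\| .
\]
To see this, let $a'=\sum_{k\ge l-3}\Delta_ka$. The first term bounds $[\Delta_l,a-a']g$ and $a'\Delta_lg$, and the second bounds $\Delta_l(a'g)$. Take $a=A^j(U)-A^j(0)$ and $a=L(U)-L(0)$, and use \eqref{moser}. This gives
\begin{equation}\label{comm}
\Big(\sum_l4^{ls}\mu_l^2\|F_l\|^2\Big)^{1/2}\le C\gamma\|U\|_{s,\mu}+C\eps^{-1}\|v\|_{s-1,\mu}.
\end{equation}

\emph{Step 2: the energy of one block.} Put $h=2^{-l}$, $\kappa=\eps/h$ and
\[
R_l=\|W\|+h\eps^{-1}\|\Delta_lv\| .
\]
Since $\mL$ acts only on the lower block, $h\|\mathbf MW\|\le CR_l$. We construct $e_l(t)$ with
\begin{equation}\label{el}
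C^{-1}\|W\|^2\le e_l\le C\|W\|^2,\qquad e_l'\le C\|W\|\big(\gamma\|W\|+R_l+\|F_l\|\big).
\end{equation}
For $l=0$ take $e_0=\|W\|^2$.

Let $l\ge1$. Choose non-negative $\psi\in C_c^\infty(\mU)$ and $\chi\in C_c^\infty(\R^d\setminus\{0\})$ with $\psi=1$ on $\mK$ and $\chi=1$ for $\frac12\le|\xi|\le2$. Set
\[
a(U,\xi)=\psi(U)\chi(\xi)\mD(U,\kappa\xi),\qquad g=a\,\mM(U,\kappa\xi)=-i\kappa\,aA(U,\xi)+a\mL .
\]
By (S), both $a$ and $\Rep g$ form bounded families as $\kappa$ ranges over $(0,\infty)$. With $Z=U(t)$ define
\[
\mathbf D=\tfrac12(\Op[a]+\Op[a]^*)+C_0h,\qquad e_l=\langle\mathbf DW,W\rangle .
\]
Lemma \ref{gard} (i), applied to $a-c\psi\chi I\ge0$, gives the lower bound in \eqref{el} when $C_0$ is large. The upper bound follows from \eqref{schur}. By \eqref{schur} and \eqref{gamma}, $\|\partial_t\mathbf D\|_{L^2\to L^2}\le C\gamma$. It remains to estimate $\Rep\langle\mathbf D\mathbf MW,W\rangle$.

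By \eqref{calc}, $\mathbf D=\Op[a]+O(h)$. Apply the second formula in \eqref{calc} to the functions $W_{x_j}$ and $\eps^{-1}(0,\Delta_lv)$. We obtain
\[
\|\mathbf D\mathbf MW-\eps^{-1}\Op[g]W\|\le CR_l .
\]
Next consider $\Op[g]^*-\Op[g^*]$. The part $-i\kappa aA$ of $g$ contributes $O(\kappa h)=O(\eps)$. The part $a\mL$ contributes an operator of norm $O(h)$ whose range lies in the lower block, because the first $m$ columns of $a\mL$ vanish. Therefore
\[
\Rep\langle\mathbf D\mathbf MW,W\rangle\le\eps^{-1}\Rep\langle\Op[\Rep g]W,W\rangle+CR_l\|W\| .
\]

Let $P(u,\xi)=-\Rep g(u,0,\xi)$. By (S), $P\ge0$. By \eqref{schur},
\[
\Op[\Rep g]=-\Op[P]+O(\|v\|_\infty),
\]
where $\Op[P]$ is formed with $Z=u(t)$. The upper left block of $a\mL$ vanishes, so $\kappa^{-1}P_{11}$ forms a bounded family. Lemma \ref{gard} (ii) and $h\kappa=\eps$ give
\[
-\eps^{-1}\Rep\langle\Op[P]W,W\rangle\le CR_l\|W\| .
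\]
Together with \eqref{gamma} this proves \eqref{el}.

\emph{Step 3: summation.} Let $Y(t)=\sup_{t'\le t}\|U(t')\|_{s,\mu}$. Integrate \eqref{el}, multiply by $4^{ls}\mu_l^2$ and sum over $l$. The Cauchy--Schwarz inequality and \eqref{comm} give
\[
Y(t)^2\le CY(0)^2+CY(t)\int_0^t\big(\gamma Y+\eps^{-1}\|v\|_{s-1,\mu}\big)dt' .
\]
By \eqref{v1}, $\eps^{-1}\int_0^t\|v\|_{s-1,\mu}\,dt'\le CY(0)+C\int_0^tY\,dt'$. Hence $Y(t)\le CY(0)+C\int_0^t\gamma Y\,dt'$. The claim follows from \eqref{gamma} and Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eps_k$, $U_0^k$ be as in Definition \ref{def}. By \eqref{exp}, the data $U_0^k$ and all functions $U_a^\eps(t)$ lie in one compact subset of $H^s$. Choose a weight with $\mu_l\to\infty$ for which this set is bounded.

For large $k$, \eqref{boot} holds strictly at $t=0$. Let $[0,T']$ be any interval on which $U^k$ satisfies \eqref{boot}. Split $U^k-U_a^{\eps_k}$ at frequency $2^l$, and use Proposition \ref{low} below and Proposition \ref{high} above this frequency. For every $l$ we get
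\[
\sup_{t\le T'}\|U^k(t)-U_a^{\eps_k}(t)\|_s\le C2^{ls}\big(\|U_0^k-U_0\|_s+\eps_k^{\min(1,s-1)}\big)+C\mu_l^{-1}.
\]
The right-hand side does not depend on $T'$. It becomes arbitrarily small, in particular less than $\delta/2$, if first $l$ and then $k$ is taken large. By continuity and (a), $U^k$ exists and satisfies \eqref{boot} on $[0,T]$, and the convergence in $H^s$ follows. The rates \eqref{rate} are \eqref{v2} and \eqref{u1} with $\eta=0$.

For \eqref{ce}, divide \eqref{duh}, with $z=v^\eps$ and $g=f$, by $\eps$, and let $t\ge t_0$. The initial term and the integral over $t'\le t-\sqrt\eps$ tend to $0$ by \eqref{exp}. For the remaining $t'$, the quotient $v^\eps/\eps$ is bounded in $H^{s-1}$ by \eqref{v3}. For these $t'$ the convergence in $H^s$ shows that, uniformly,
\[
\|L(U(t'))-L_0(t)\|_\mA\to0,\qquad\Big\|f(t')+\sum_jA^j_{21}(\bar u(t),0)\bar u_{x_j}(t)\Big\|_{s-1}\to0 .
\]
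Since $\int_0^\infty e^{\tau L_0}d\tau=-L_0^{-1}$, this proves \eqref{ce}.
\end{proof}

\section{Relation to stiff well-posedness}

\begin{proof}[Proof of Proposition \ref{nec}]
Translate the given equilibrium to $0$, and fix $\delta_1>0$ so small that functions with $\|U\|_s\le\delta_1$ take values in a compact ball in $\mU$. Apply Definition \ref{def} with $U_0=0$ and $T=1$. It provides $\delta>0$ such that $\eps\le\delta$ and $\|U(0)\|_s\le\delta$ imply $\|U(t)\|_s\le\delta_1$ on $[0,1]$.

Fix $\tau>0$, $\xi\ne0$, a unit vector $z\in\C^n$, and a real $\phi$ with $\|\phi\|=1$ and $\hat\phi\in C_c^\infty$. For $\zeta\in\C^n$ put
\[
\Phi[\zeta]=\frac\alpha2\big(\zeta e^{i\xi\cdot x/\eps}+\bar\zeta e^{-i\xi\cdot x/\eps}\big)\phi(x),\qquad\alpha=\delta(\eps/|\xi|)^s .
\]
Then $\|\Phi[\zeta]\|_s\to\delta|\zeta|/\sqrt2$ as $\eps\to0$. For small $\eps$, the solution with $U(0)=\Phi[z]$ therefore obeys $\|U\|_s\le\delta_1$, and
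\[
U_t=\eps^{-1}\mM(0,\eps D)U+N,\qquad\|N\|\le C(1+\eps^{-1}\|U\|_\infty)\|U\| .
\]
By (H), the linear solution operator is bounded on $L^2$ by $Ce^{Ct/\eps}$. Gronwall's lemma gives $\|U\|=O(\alpha)$ on $[0,\eps\tau]$, and interpolation with $H^s$ gives $\|U\|_\infty=o(1)$ there. Thus $\int_0^{\eps\tau}\|N\|\,dt=o(\alpha)$ and
\[
\|U(\eps\tau)-\Phi[e^{\tau\mM(0,\xi)}z]\|=o(\alpha).
\]
Restrict the Fourier transform to $\pm\xi/\eps+\operatorname{supp}\hat\phi$ and take the $H^s$-norm. In the limit we get $\delta|e^{\tau\mM(0,\xi)}z|\le\sqrt2\,\delta_1$. This is (Y), the case $\xi=0$ following by continuity.
\end{proof}

In the counterexample, a deviation of order $\eps$ from equilibrium splits a double characteristic speed and destroys a stabilizing coupling. A related sensitivity to small changes of speeds is known for boundary damping \cite{CN}.

\begin{proof}[Proof of Proposition \ref{counter}]
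Let $u=(u_1,u_2)$ and $v=(v_1,v_2,z)$ with $z\in\R^2$, and let $\mU=\{|v_1|<1\}$. Consider
\begin{gather*}
\partial_tu_1+\partial_xv_1=0,\qquad\partial_tv_1+\partial_xu_1=-v_1/\eps,\\
\partial_tz+\partial_x(v_1Jz)=Bz/\eps,\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad B=\begin{pmatrix}1&-2\\2&-3\end{pmatrix},\\
\partial_tu_2+\partial_x(2v_2+|z|^2)=0,\qquad\partial_tv_2+2\partial_xu_2=-v_2/\eps .
\end{gather*}
The flux Jacobian is block triangular. Its diagonal blocks are symmetric, with the disjoint spectra $\{\pm1\}$, $\{\pm v_1\}$, $\{\pm2\}$. It is therefore smoothly similar to its diagonal part, and (H) holds. The matrix $B$ has the double eigenvalue $-1$, so (RH) holds and $\mB=\mU$. At every equilibrium the linearization is the same direct sum of two damped wave systems and $z_t=Bz/\eps$. This gives \eqref{dec}.

Let $\phi\in C_c^\infty(-1,1)$ be real and not of Gevrey class $2$. Take fixed data in $C_c^\infty$ with $u_1=x$ and $v_1=-1$ on $[-3,3]$, with $z=(\phi,0)$, and with $u_2=v_2=0$. Multiply them by a small $\delta>0$. The three subsystems can be solved successively as linear problems. The $H^1$-norm of $(u_1,v_1)$ does not increase, so $|v_1|<1$.

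Let $\eps<1$ and $t\le1$. By finite speed of propagation, for $|x|\le3-t$,
\[
u_1=\delta x,\qquad v_1=-\delta\big(\eps+(1-\eps)e^{-t/\eps}\big),
\]
and $z$ is supported in this region. With $\tau=t/\eps$, the Fourier transform $\zeta=\hat z(t,\xi)$ thus solves
\[
\zeta'=(B+iaJ)\zeta,\qquad a(\tau)=\delta\eps\xi\big(\eps+(1-\eps)e^{-\tau}\big).
\]
Let $\xi\ge12/(\delta\eps^2)$. Then $a\ge12$ and $|a'|\le a$. For
\[
G=|\zeta_1|^2-|\zeta_2|^2+\frac4a\Imp(\zeta_1\bar\zeta_2)
\]
we compute
\[
G'=2|\zeta_1|^2+6|\zeta_2|^2-\Big(\frac8a+\frac{4a'}{a^2}\Big)\Imp(\zeta_1\bar\zeta_2)\ge\frac32|\zeta|^2\ge G .
\]
Since $G(0)=\delta^2|\hat\phi(\xi)|^2$, it follows that
\[
\|z(t)\|^2\ge c\,\delta^2e^{t/\eps}\int_{\xi\ge12/(\delta\eps^2)}|\hat\phi|^2\,d\xi .
\]

The functions $u_2,v_2$ are supported in $[-3,3]$, and $\int v_2\,dx=0$ for all times. Hence
\[
\int x\,u_2(t,x)\,dx=\int_0^t\|z(t')\|^2\,dt' .
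\]
Suppose this stayed bounded as $\eps\to0$ for one $t>0$. Then $\int_{|\xi|\ge R}|\hat\phi|^2d\xi\le Ce^{-c\sqrt R}$ for all large $R$. So $\phi$ would be of Gevrey class $2$, contrary to its choice.
\end{proof}

This system has a constant matrix $A^0$ satisfying both requirements of \eqref{yong} \emph{on the equilibrium manifold}. The part of (S) that concerns states with $v\ne0$ can therefore not be replaced by (H).

\section{Application to lattice BGK and Jin--Xin systems}

\begin{proof}[Proof of Proposition \ref{lattice}]
The vector $v=f-f^{eq}(u)$ ranges over the fixed subspace of vectors with zero mass and momentum, and $q=-v$. Let $\mathcal T(u)$ be the Jacobian of $(u,v)\mapsto f$, and let $\mathcal C(\omega)=\diag(c_i\cdot\omega)$. Then
\[
A=\mathcal T^{-1}\mathcal C\mathcal T,\qquad\mL=\mathcal T^{-1}(\Pi_V-I)\mathcal T,
\]
where $\Pi_V=\partial f^{eq}/\partial f$ is a projection. Thus (RH) holds, and (H) holds with $S=\mathcal T^*\diag(1/w_i)\mathcal T$. Since $f^{eq}$ is homogeneous of degree one in $u$, all these matrices depend on the state only through $V$. By Lemma \ref{open} and Proposition \ref{crit} (ii), it suffices to verify (D1), (D2), (D3) at $\rho=1$, $V=0$.

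Use the scalar product $\sum_if_i\bar g_i/w_i$. Then $\mathcal C(\omega)$ is self-adjoint, and $\Pi_0$ is the orthogonal projection onto
\[
\mathcal N=\{(w_i\ell(c_i))_i:\ \ell\text{ affine}\}.
\]
No eigenvector of $\mathcal C(\omega)$ lies in $\mathcal N$. Otherwise a non-zero polynomial $p(c)=(c\cdot\omega-\lambda)\ell(c)$ would vanish at all $c_i$. But $\sum w_i|p(c_i)|^2$ equals the Gaussian mean of $|p|^2$, which is positive.

The form of $\Pi_0-I$ is $-|(I-\Pi_0)f|^2$. It is therefore negative definite on each eigenspace of $\mathcal C(\omega)$, which is (D3). For $\kappa>0$, an eigenvector of $-i\kappa\mathcal C(\omega)+\Pi_0-I$ whose eigenvalue has non-negative real part would lie in $\mathcal N$ and be an eigenvector of $\mathcal C(\omega)$. This proves (D1).

For (D2), symmetrize the Euler equations by the Hessian, with respect to $u$, of $\rho\log\rho+\frac12\rho|V|^2$. At $\rho=1$, $V=0$ this Hessian is the identity, and $u$ is an orthonormal coordinate on $\mathcal N$. Hence $A_{12}L^{-1}A_{21}=-A_{21}^*A_{21}$ there. An eigenvector of $A_{11}$ annihilated by $A_{21}$ would again be an eigenvector of $\mathcal C(\omega)$ in $\mathcal N$. So (D2) holds.

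Now suppose that \eqref{yong} holds at $V=(\beta,0,\dots,0)$ for one of the three lattices, and write $A^0$ in the variables $f$. It commutes with all $\mathcal C(\omega)$, so $A^0=\diag(\alpha_i/w_i)$ with $\alpha_i>0$. The inequality $\Rep(A^0(\Pi_V-I))\le0$ forces the range of $\Pi_V$ to be $A^0$-orthogonal to its kernel. Hence $A^0\partial f^{eq}/\partial V_k$ is an affine function of $c_i$. For $k=2$ and $k=1$ this says that
\[
\alpha_ic_{i2}(1+\beta c_{i1})\qquad\text{and}\qquad\alpha_i\big(c_{i1}(1+\beta c_{i1})-\beta\big)
\]
are affine in $c_i$. The first vanishes at the velocities with $c_{i2}=0$, which affinely span that hyperplane. So it equals $\lambda c_{i2}$ for some $\lambda>0$. Each of the lattices contains the three velocities with $c_{i1}=y\in\{0,\pm\sqrt3\}$, $c_{i2}=\sqrt3$ and no further non-zero component. On them the second function equals $\lambda(y-\beta/(1+\beta y))$. This is strictly convex or strictly concave in $y$, a contradiction.
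\end{proof}

\begin{proof}[Proof of Proposition \ref{jinxin}]
The algebra follows \cite[Section 6]{S25}. Clearly $L=-I$. In the variables $(u,p)$, the subspace $\{u=0,\ \sum\omega_jp^j=0\}$ is the kernel of the principal symbol, and the linearized source acts on it as $-I$. On the quotient, with coordinates $(u,\sum\omega_jp^j)$, these two matrices are
\[
\begin{pmatrix}0&I\\ bI&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&0\\K&-I\end{pmatrix}.
\]
So $A$ has the semi-simple eigenvalues $0,\pm\sqrt b$ of constant multiplicity, which gives (H). The corresponding compressions of $\mL$ are $-I$ and $\frac12(-I\pm K/\sqrt b)$. The eigenvalues of $\mM$ other than $-1$ are roots of
\[
\lambda^2+\lambda+\kappa^2b+i\kappa k=0 .
\]
For small $\kappa$ these roots are $-1+O(\kappa)$ and $-i\kappa k-\kappa^2(b-k^2)+O(\kappa^3)$.

Let $k^2<b$ throughout. The compressions are stable, so (D3) holds. Both roots have negative real part for small $\kappa>0$, and an imaginary root with $\kappa>0$ would require $k^2=b$. This gives (D1). Finally, $A_{11}=K$ and $A_{12}L^{-1}A_{21}=K^2-bI$. If $S$ symmetrizes $K$, then $S(K^2-bI)$ is negative definite, which is (D2).

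If $k^2>b$ somewhere, the second root has positive real part for small $\kappa$. Then (Y) fails, and Proposition \ref{nec} applies.
\end{proof}

\appendix

\section{A sharp G\r{a}rding inequality for composite symbols}

The usual proofs of the sharp G\r{a}rding inequality for systems \cite{LN} use two bounded $x$-derivatives of the symbol, which would require $s>d/2+2$. We use instead that the symbol is a smooth non-negative function of $Z(x)$. The Lipschitz bound for the matrix square root in the first step is due to Freidlin \cite{Fr} and to Phillips and Sarason \cite{PS}.

\begin{proof}[Proof of Lemma \ref{gard}]
(i) \emph{The square root.} Let $\sigma=(P+hI)^{1/2}$, and let $\partial$ be any first derivative in $(Z,\xi)$. For a vector $z$, the function $z^*Pz$ is non-negative with second derivatives $O(|z|^2)$. Thus $|z^*(\partial P)z|\le C|z|(z^*Pz)^{1/2}$.

At a given point take an orthonormal eigenbasis of $\sigma$, with eigenvalues $\sigma_i$. Polarization gives $|(\partial P)_{ij}|\le C(\sigma_i+\sigma_j)$. Since $(\partial P)_{ij}=(\sigma_i+\sigma_j)(\partial\sigma)_{ij}$, we get $|\partial\sigma|\le C$. Differentiating $\sigma^2=P+hI$ repeatedly and using $\sigma_i\ge h^{1/2}$, we obtain by induction
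\begin{equation}\label{sqrt}
|\partial^\alpha\sigma|\le C_\alpha h^{(1-|\alpha|)/2},\qquad|\alpha|\ge1 .
\end{equation}

\emph{Smoothing.} Since $s>d/2+1$, we have $\int(1+|\theta|)|\hat Z(\theta)|\,d\theta\le C$. Let $\varphi\in C_c^\infty$ be real, even and equal to $1$ on the unit ball. Put $Z_h=\varphi(h^{1/2}D)Z$ and $y=Z-Z_h$. Then
\begin{equation}\label{moll}
\|\partial^\alpha Z_h\|_\infty\le C_\alpha h^{(1-|\alpha|)/2}\quad(|\alpha|\ge1),\qquad\int(h^{-1/2}+|\theta|)|\hat y(\theta)|\,d\theta\le C .
\end{equation}
In particular $\|y\|_\infty\le Ch^{1/2}$.

\emph{Calculus.} Let $\mathfrak S$ be the class of $h$-dependent symbols with $|\partial_{x,\xi}^\alpha b|\le C_\alpha h^{-|\alpha|/2}$ for all $\alpha$. For $b\in\mathfrak S$ the operator $\Op_h(b)$ is uniformly bounded on $L^2$, by the Calder\'on--Vaillancourt theorem. Also, $e^{ithD_x\cdot D_\xi}$ is bounded on $\mathfrak S$, uniformly for $0\le t\le1$; see \cite[Chapter 4]{Zw}. Expanding the exact formulas for products and adjoints to first order in $t$ gives, for $a,b\in\mathfrak S$,
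\begin{align*}
\Op_h(a)\Op_h(b)-\Op_h(ab)&=O(hm_1m_2)&&\text{if }\nabla_\xi a\in m_1\mathfrak S,\ \nabla_xb\in m_2\mathfrak S,\\
\Op_h(a)^*-\Op_h(a^*)&=O(hm_1)&&\text{if }\nabla_x\nabla_\xi a\in m_1\mathfrak S .
\end{align*}

Put $a=\sigma(Z_h(x),\xi)$, $a_k=(\partial_{Z_k}\sigma)(Z_h(x),\xi)$ and $\Sigma=\Op_h(a)$. By \eqref{sqrt} and \eqref{moll}, the symbols $a$, $\nabla a$ and $a_k$ belong to $\mathfrak S$. Therefore
\begin{gather*}
\Sigma^*=\Sigma+O(h^{1/2}),\qquad\Op_h(a^2)=\Sigma^2+O(h),\\
\Op_h(aa_k+a_ka)=\Sigma\Op_h(a_k)+\Op_h(a_k)\Sigma+O(h^{1/2}).
\end{gather*}
Moreover,
\[
[\Sigma,e^{i\theta\cdot x}]=e^{i\theta\cdot x}\Op_h\big(a(x,\xi+h\theta)-a(x,\xi)\big)=O(h|\theta|).
\]
Integrating against $\hat y_k(\theta)$ and using \eqref{moll}, we find $y_k\Sigma=\Sigma y_k+O(h)=\Sigma^*y_k+O(h)$.

\emph{Conclusion.} By Taylor's formula,
\[
P(Z(x),\xi)=a^2-hI+\sum_ky_k(aa_k+a_ka)+R(x,\xi).
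\]
The remainder $R$ has compact support in $\xi$, and it is $O(|y|^2)=O(h)$ together with its $\xi$-derivatives. By \eqref{schur} and the formulas above,
\[
\Op[P]=\Sigma^*\Sigma+O(h^{1/2})\,\Sigma+\Sigma^*\,O(h^{1/2})+O(h).
\]
Hence $\Rep\langle\Op[P]f,f\rangle\ge\|\Sigma f\|^2-Ch^{1/2}\|\Sigma f\|\|f\|-Ch\|f\|^2\ge-C'h\|f\|^2$.

(ii) For $\kappa\ge1$ this follows from (i). Let $\kappa<1$ and $f\ne0$, and put
\[
\vartheta=\max(\kappa,\|f_2\|/\|f\|)\le1,\qquad\tilde P=\begin{pmatrix}\vartheta^{-1}P_{11}&P_{12}\\P_{21}&\vartheta P_{22}\end{pmatrix},\qquad\tilde f=(\vartheta f_1,f_2).
\]
The symbol $\tilde P$ is congruent to $P$, hence non-negative. It belongs to a bounded family independent of $\vartheta\in[\kappa,1]$. By (i),
\[
\Rep\langle\Op[P]f,f\rangle=\vartheta^{-1}\Rep\langle\Op[\tilde P]\tilde f,\tilde f\rangle\ge-Ch\vartheta^{-1}\|\tilde f\|^2\ge-2Ch\vartheta\|f\|^2,
\]
which is the assertion.
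\end{proof}

\section{Main differences from the small-data problem}

In \cite{S25} the state-dependent Lyapunov matrix is needed only at high frequencies. The resulting lower-order errors are controlled by the decay of the linearization about one constant state. For large solutions no such comparison is available. Moreover, the stiff term makes the errors of the symbolic calculus at frequency $\xi$ as large as $(\eps|\xi|)^{-1}$, which is unbounded in the range $|\xi|\ll1/\eps$.

Three observations deal with this. First, every such error can be arranged to contain a factor of the relaxing component $v$. For the G\r{a}rding error this is Lemma \ref{gard} (ii). Second, the factor $|\xi|^{-1}$ means that $v$ is needed only in $H^{s-1}$. In that space the flux is a bounded forcing term, so $v/\eps$ is integrable in time by (RH) alone, and neither strict dissipativity nor a small initial layer is required. Third, the estimate propagates a weight slightly stronger than $H^s$. This turns convergence in a low norm into convergence in $H^s$, and it replaces the higher-order expansions used in \cite{Y99}.

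\end{document}
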